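\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\gs}{\sigma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dn}{^{\downarrow}}

\begin{document}

\title{On Preferences that Guarantee Uniform Nash Equilibria
in Deterministic Graphical Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$-person games with perfect information on finite digraphs, in which
the outcomes are the terminals and one further outcome shared by all infinite
plays. We determine exactly which strict preferences guarantee, on every digraph,
a uniform (subgame perfect) Nash equilibrium in pure stationary strategies.
There are only two kinds of obstructions. Both can be detected in polynomial
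time, and both already appear in games on a single cycle with exits.
The numbers of players and terminals are arbitrary, and so is the rank of the
infinite outcome. We also prove a dichotomy: for each fixed set of preference
orders, either such an equilibrium always exists and can be found in quadratic
time, or deciding its existence is NP-complete.
\newline
{\bf Keywords:} deterministic graphical game, terminal game, uniform Nash
equilibrium, subgame perfection, pure stationary strategy, preference domain,
complexity dichotomy.
\end{abstract}

\section{Introduction}

A \emph{deterministic graphical} (DG) game is played on a finite digraph
$G=(V,E)$. Its sinks form the set $T$ of terminals, and each of the other
positions belongs to one of the players $I=\{1,\dots,n\}$. The players fix one
move at each of their positions. The walk from a starting position then ends in
a terminal or cycles, and in the latter case the outcome is denoted by $\infty$.
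Player $i$ has a linear order $\succ_i$ on $A=T\cup\{\infty\}$, and these orders
form the \emph{profile}. A game is \emph{terminal} if $\infty$ is last in every
order. A choice of moves is a \emph{uniform Nash equilibrium} (UNE) if it is a
Nash equilibrium (NE) for all starting positions at once.

On acyclic digraphs a UNE is produced by backward induction
\cite{Gal53,Kuh53}. Much less is known when there are cycles. For a fixed
starting position, a NE exists if $n=2$ \cite{BG03} and may fail to exist if
$n=3$ \cite{BGMOV18}. Boros, Gurvich, and Makino \cite{BGM25} proved that it
exists when each player controls one position, and also in terminal games with
$|T|\le3$ (for the latter see also \cite{BR09}). A UNE exists in two-person
zero-sum games \cite{Was90,AHMS12} and in two-person terminal games on symmetric
digraphs \cite{BFGV24}. It may fail to exist with two players and two terminals
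\cite{AGH10}, in terminal games with three players and three terminals
\cite{BG03}, and in two-person terminal games \cite{BEGM12}.

A recurring question in this literature is which conditions on the preferences
make up for the presence of cycles. We answer it completely for uniform
equilibria.

The \emph{pair digraph} $\Pi$ of a profile has as vertices the ordered pairs of
distinct outcomes. Whenever $x\prec_i t\prec_i y$ for some player $i$, it has the
arcs
\[
(x,y)\to(t,y)\qquad\text{and}\qquad (y,x)\to(y,t).
\]
The two obstructions are the following.
\begin{description}
\item[Reversal:] outcomes $x,y$ such that $\Pi$ has a directed path from $(x,y)$
to $(y,x)$, and some player prefers both $x$ and $y$ to $\infty$.
\item[Drift:] terminals $c,b_1,\dots,b_k$, $k\ge1$, and players
$i,j_1,\dots,j_k$ such that, with $b_0=\infty$,
\[
b_{l-1}\prec_{j_l}b_l\prec_{j_l}c\quad(l=1,\dots,k)
\qquad\text{and}\qquad b_k\prec_i c\prec_i\infty .
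\]
\end{description}
A \emph{ring game} consists of a directed cycle in which every position has one
additional move, its \emph{exit}. An exit leads to a terminal or to a \emph{dead
end}, that is, a position whose only move is a loop.

\begin{theorem}\label{t-main}
For every profile the following are equivalent.
\begin{itemize}
\item[(a)] Every DG game with this profile has a UNE.
\item[(b)] Every ring game with this profile has a UNE.
\item[(c)] The profile has no reversal and no drift.
\end{itemize}
Condition (c) can be tested in time $O(n|A|^3)$.
\end{theorem}

Condition (c) depends only on the set of orders that occur in the profile. For a
set $\cD$ of linear orders on $A$, a \emph{$\cD$-game} is a DG game in which
every player has an order from $\cD$. Different players may have the same order.

\begin{theorem}\label{t-dich}
Fix $A$ and $\cD$. If $\cD$ has no reversal and no drift, then every $\cD$-game
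has a UNE that can be found in time $O(|E|^2)$. Otherwise it is NP-complete to
decide whether a $\cD$-game has a UNE.
\end{theorem}

A UNE is a NE for each starting position, and it is enough to check (c) in each
strongly connected component separately (Corollary~\ref{c-local}). This gives new
classes of games with a NE, with any number of players and terminals. Among them
are the terminal games with single-dipped or group-separable preferences
(Corollary~\ref{c-domains}). When the starting position is drawn at random with
full support, the NE are exactly the UNE \cite{BEGM12,GN24}, so Theorem
\ref{t-main} settles that model too. For one fixed starting position, (c) is
sufficient but not necessary; see Section~\ref{s6}.

The closest earlier characterization that we know is due to Le Roux \cite{LR15}.
It concerns history-dependent subgame perfect equilibria on infinite trees, where
any outcome may be attached to infinite plays. The pattern forbidden there comes
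from an example of Solan and Vieille \cite{SV03}, and it is a drift with $k=1$ in
which any outcome may play the role of $\infty$. The same pattern is used in
\cite{BLPR17} to obtain positional \emph{weak} subgame perfect equilibria.
Gimbert and Zielonka \cite{GZ05} characterized the preferences that guarantee
optimal positional strategies in the zero-sum case. A reversal is an odd analogue
of the dispute wheels of routing theory \cite{GSW02}, whose absence is sufficient,
but not necessary, for a stable routing to exist. Reversals also resemble the
invertible pairs of \cite{FHHR12}. The idea of extracting a compatible partial
order from a minimal closed set of pairs (Lemma~\ref{l-order}) comes from tame
congruence theory \cite{HM88}. Our proofs use none of these results.

Section~\ref{s2} fixes the notation. Section~\ref{s3} turns each obstruction
into a ring game without a UNE. Section~\ref{s4} contains the existence proof,
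which completes Theorem~\ref{t-main}, and its corollaries. Theorem~\ref{t-dich}
is proved in Section~\ref{s5}, and Section~\ref{s6} lists remaining questions.

\section{Concepts, Definitions, and Notation}\label{s2}

\noindent\textbf{Strategies and equilibria}:
We follow the notation of \cite{BGM25}. Let $E_i$ be the set of moves from the
positions of player $i$. A \emph{situation} $\gs\subseteq E$ contains exactly one
move from each non-terminal position, and $\gs_{-i}=\gs\setminus E_i$. The
outcome of the walk along $\gs$ from $v$ is $g(\gs,v)$. Thus $\gs$ is a UNE if
$g(\gs,v)\succeq_i g(\gs',v)$ for all $v$, all $i$, and all situations $\gs'$
with $\gs'_{-i}=\gs_{-i}$.

We write $\max_i$ for the best outcome according to $\succ_i$, and $b\prec_i B$
if $b\prec_i r$ for all $r\in B$. A position used as a subscript, as in
$\prec_v$ or $\max_v$, stands for the player who controls it.

\medskip
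\noindent\textbf{Arenas and labelings}:
An \emph{arena over $A$} is a finite digraph in which each non-sink belongs to a
player and each sink carries a label from $A$. Sink labels may repeat and may be
equal to $\infty$. A DG game is an arena in which every terminal is its own
label. A \emph{labeling} is a map $f:V\to A$ that extends the sink labels. For a
non-sink $v$ put
\[
Ff(v)=\max\nolimits_v\{f(w)\mid (v,w)\in E\}.
\]
We call $f$ \emph{consistent} if $f(v)=Ff(v)$ for all non-sinks $v$.

\medskip
\noindent\textbf{The sets $R(c)$}:
For $c\in T$ let $R(c)$ be the smallest set of outcomes that contains $\infty$
and satisfies
\begin{equation}\label{e-R}
r\in R(c)\ \text{ and }\ r\prec_j b\prec_j c\ \text{ for some } j
\quad\Longrightarrow\quad b\in R(c).
\end{equation}
Clearly $c\notin R(c)$. The profile has no drift if and only if, for all $c\in T$
and $i\in I$,
\begin{equation}\label{e-nodrift}
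c\prec_i\infty\quad\Longrightarrow\quad c\prec_i R(c).
\end{equation}

Exchanging the two entries of every pair is an automorphism of $\Pi$. Hence there
is a path from $(x,y)$ to $(y,x)$ exactly when the two pairs lie in the same
strongly connected component. These components and all sets $R(c)$ can be
computed in time $O(n|A|^3)$, which proves the last claim of
Theorem~\ref{t-main}.

\section{Simple claims and examples}\label{s3}

\begin{lemma}\label{l-test}
Let $\gs$ be a situation and $f=g(\gs,\cdot)$. Then $\gs$ is a UNE if and only if
$f$ is consistent and, for every player $i$, all labels on directed cycles of
$\gs_{-i}\cup E_i$ are $\succeq_i\infty$. If $f$ is consistent, it is constant on
each of these cycles.
\end{lemma}

\begin{proof}
If $f$ is consistent, then no move of $\gs_{-i}\cup E_i$ improves the label for
player $i$. So $f$ is constant on each cycle of this subgraph, and every terminal
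or cycle that $i$ can reach from $v$ has a label $\preceq_i f(v)$. This proves
sufficiency, even against history-dependent deviations.

Conversely, suppose that $f(w)\succ_v f(v)$ for some move $(v,w)$. The walk of
$\gs$ from $w$ avoids $v$, because $f(w)\ne f(v)$. So switching to $(v,w)$ is an
improvement from $v$. If a cycle of $\gs_{-i}\cup E_i$ contains a position $v$
with $f(v)\prec_i\infty$, then $i$ improves from $v$ by following that cycle.
\end{proof}

A sequence $(i_1,t_1),\dots,(i_m,t_m)$ of players and outcomes defines a ring
game with positions $u_1,\dots,u_m=u_0$. Position $u_l$ belongs to $i_l$. It has
a move to $u_{l-1}$ and an exit with outcome $t_l$. Consistency on the ring means
\begin{equation}\label{e-ring}
f(u_l)=\max\nolimits_{i_l}\{t_l,f(u_{l-1})\},\qquad l=1,\dots,m.
\end{equation}

\begin{lemma}\label{l-rev}
If the profile has a reversal, then some ring game has no UNE.
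\end{lemma}

\begin{proof}
Name the two outcomes so that $x\succ_i y\succ_i\infty$ for some player $i$, and
take a path $(x,y)=(x_0,y_0)\to\dots\to(x_{m-1},y_{m-1})=(y,x)$ in $\Pi$. For
$l<m$ let $i_l$ be a player who generates its $l$th arc, and let $t_l$ be the
outcome that this arc introduces. Put $(i_m,t_m)=(i,y)$ and $(x_m,y_m)=(y,x)$.
For all $l$ we have
\[
x_l=\max\nolimits_{i_l}\{t_l,x_{l-1}\},\qquad
y_l=\max\nolimits_{i_l}\{t_l,y_{l-1}\},\qquad t_l\in\{x_l,y_l\}.
\]
Suppose that this ring has a UNE with labeling $f$. If no exit is used, then
$f(u_m)=\infty\prec_i t_m$, contradicting \eqref{e-ring}. So
$f(u_l)=t_l\in\{x_l,y_l\}$ for some $l$, and \eqref{e-ring} gives
$f(u_m)\in\{x,y\}$. But one full round of \eqref{e-ring}, starting from
$u_0=u_m$, turns $x$ into $y$ and $y$ into $x$, a contradiction.
\end{proof}

\begin{lemma}\label{l-drift}
If the profile has a drift, then some ring game has no UNE.
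\end{lemma}

\begin{proof}
Take the ring defined by $(j_1,b_1),\dots,(j_k,b_k),(i,c)$, so that $u_0$ belongs
to $i$ and has exit $c$. Suppose that $\gs$ is a UNE with labeling $f$.

If $f(u_0)=c$, then by \eqref{e-ring} the whole ring has label $c$, and none of
$u_1,\dots,u_k$ exits. The ring is then a cycle of $\gs_{-i}\cup E_i$ with label
$c\prec_i\infty$, contradicting Lemma~\ref{l-test}.

Otherwise $u_0$ does not exit, and $f(u_k)\succ_i c$. If some $u_l$ with $l\ge1$
exits, then $f(u_l)=b_l$, and \eqref{e-ring} gives $f(u_k)=b_k\prec_i c$. If none
exits, then $f(u_1)=\infty\prec_{j_1}b_1$. Both are impossible.
\end{proof}

The example of \cite{AGH10} is a drift with $k=1$. It also forms the cycle of the
NE-free game of \cite{BGMOV18} shown in \cite[Figure 1]{BGM25}. The example of
\cite{BG03} is based on the \emph{Condorcet triple} of orders $a\succ b\succ c$,
$b\succ c\succ a$, $c\succ a\succ b$, which gives the reversal
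\begin{equation}\label{e-cond}
(a,c)\to(a,b)\to(c,b)\to(c,a).
\end{equation}
Figure~\ref{f-sp} shows that even single-peaked preferences, which contain no
Condorcet triple, can have a reversal.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\node[circle,draw,fill=blue!30] (u1) at (2,0) {$1$};
\node[circle,draw,fill=red!30] (u2) at (0,0) {$2$};
\node[circle,draw,fill=green!30] (u3) at (0,2) {$3$};
\node[circle,draw,fill=red!30] (u4) at (2,2) {$2$};
\node (a) at (3.6,0) {$a$};
\node (d) at (-1.6,0) {$d$};
\node (c) at (-1.6,2) {$c$};
\node (b) at (3.6,2) {$b$};
\foreach \p/\q in {u2/u1,u3/u2,u4/u3,u1/u4,u1/a,u2/d,u3/c,u4/b}
  \draw[thick,->] (\p) -- (\q);
\node[right] at (5,1.8) {$b\succ_1 a\succ_1 c\succ_1 d\succ_1\infty$};
\node[right] at (5,1) {$c\succ_2 b\succ_2 d\succ_2 a\succ_2\infty$};
\node[right] at (5,0.2) {$d\succ_3 c\succ_3 b\succ_3 a\succ_3\infty$};
\end{tikzpicture}
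\caption{A terminal game whose orders are single-peaked on the axis $a,b,c,d$.
It has the reversal $(b,c)\to(b,a)\to(b,d)\to(c,d)\to(c,b)$ and no UNE. Indeed,
one round of \eqref{e-ring} from the upper right position turns $b$ into $c$, and
every other label into $b$.}
\label{f-sp}
\end{figure}

\section{Existence of uniform equilibria}\label{s4}

In Lemmas \ref{l-firm}--\ref{l-raise} and Proposition~\ref{p-firm} we assume that
the profile has no reversal and no drift. Its restriction to any subset of $A$
containing $\infty$ then has none either.

A consistent labeling need not come from a situation, since a label can support
itself around a cycle. We therefore construct labelings with a stronger property,
which is suitable for induction on $|A|$.

Let $\infty\in B\subseteq A$. An outcome $b$ is \emph{$B$-safe} for player $i$ if
$\max_i\{b,r\}\in B$ for all $r\in B$. Equivalently, $b\in B$ or $b\prec_i B$.
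Given a labeling $f$, a set $X$ of non-sinks is \emph{$B$-enclosed} if
\begin{itemize}
\item every $v\in X$ has a successor in $X$, and
\item for every move $(v,w)$ with $v\in X$ and $w\notin X$, the label $f(w)$ is
$B$-safe for the player who controls $v$.
\end{itemize}
A \emph{$B$-trap} is a nonempty $B$-enclosed set $X$ with $f(X)\cap B=\emptyset$.
A labeling is \emph{firm} if it is consistent and has no $B$-trap for any
$B\ni\infty$.

If all labels lie in a set $A'\ni\infty$, then every $B$-trap is a
$(B\cap A')$-trap. Hence a labeling that is firm over $A'$ is also firm over $A$.

\begin{lemma}\label{l-firm}
Let $f$ be a firm labeling of an arena. There is a situation $\gs$ whose moves
preserve the labels, whose cycles have label $\infty$, and such that for every
$i$ all cycles of $\gs_{-i}\cup E_i$ have labels $\succeq_i\infty$. In a DG game,
$\gs$ is a UNE.
\end{lemma}

\begin{proof}
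For each $c\in T$ we build a list of positions with label $c$, starting with the
sinks that have this label. We repeatedly append a non-sink $v$ with label $c$ if
\begin{itemize}
\item $c\succ_v\infty$ and some successor of $v$ is listed, or
\item $c\prec_v\infty$ and all successors of $v$ with label $c$ are listed.
\end{itemize}
Let $X$ be the set of positions with label $c$ that are never listed. By
consistency and the two rules, each $v\in X$ has a successor in $X$. Let $b$ be
the label of a successor of $v$ outside $X$. If $c\succ_v\infty$, then
$b\prec_v c$, so $b$ is $R(c)$-safe by \eqref{e-R}. If $c\prec_v\infty$, then
$b\preceq_v c\prec_v R(c)$ by \eqref{e-nodrift}. Thus $X$ is $R(c)$-enclosed.
Since $c\notin R(c)$ and $f$ is firm, $X$ is empty.

Let each non-sink with label $c\in T$ move to an earlier position of the list of
$c$, and each non-sink with label $\infty$ to a successor with label $\infty$.
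Then all cycles of $\gs$ have label $\infty$. A cycle of $\gs_{-i}\cup E_i$ has a
constant label $c$. If $c\prec_i\infty$, all its moves would lead to earlier
positions of the list, which is impossible. In a DG game we get $f=g(\gs,\cdot)$,
and Lemma~\ref{l-test} applies.
\end{proof}

A partial order $\le$ on $A$ is \emph{compatible} if $x\le y$ implies
$\max_i\{x,t\}\le\max_i\{y,t\}$ for all $i\in I$ and $t\in A$. Equality is
compatible, and so is the reverse of a compatible order. Changing one argument
at a time, we see that $F$ is monotone for every compatible order.

\begin{lemma}\label{l-order}
If $|A|\ge2$, then at least one of the following holds.
\begin{itemize}
\item[(i)] There is a compatible partial order other than equality.
\item[(ii)] There is a set $M\subseteq T$, $|M|\ge2$, which is an interval lying
below $\infty$ in the order of every player.
\end{itemize}
\end{lemma}

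\begin{proof}
Let $K$ be a strongly connected component of $\Pi$ that no arc leaves. We also
regard $K$ as the arc set of a digraph on $A$. The set $K^{-1}$ of reversed pairs
is a component too, so $K\cap K^{-1}=\emptyset$ or $K=K^{-1}$.

\emph{Case 1: $K\cap K^{-1}=\emptyset$.} Suppose that $K$ contains a directed
cycle on $A$, and take a shortest one. Its length is at least $3$. Let $x$ be its
worst outcome for player $1$, and let $(p,x)$ and $(x,q)$ be the arcs at $x$. If
$p\prec_1 q$, then $(x,q)\to(p,q)$ in $\Pi$. Otherwise $(p,x)\to(p,q)$. In both
cases $(p,q)\in K$, which gives a shorter cycle. Hence the reflexive and
transitive closure of $K$ is a partial order. For $(x,y)\in K$, the pair
$(\max_i\{x,t\},\max_i\{y,t\})$ has equal entries, or equals $(x,y)$, or is an
out-neighbor of $(x,y)$ in $\Pi$. So this order is compatible.

\emph{Case 2: $K=K^{-1}$.} As there is no reversal, no player prefers both
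entries of a pair of $K$ to $\infty$. Suppose that $(\infty,y)\in K$. A path from
$(\infty,y)$ to $(y,\infty)$ must use an arc $(\infty,z)\to(t,z)$ with
$\infty\prec_i t\prec_i z$, and then $(t,z)\in K$ is a forbidden pair. So no pair
of $K$ contains $\infty$. Nor can $(x,y)\in K$ satisfy
$x\prec_i\infty\prec_i y$, since this implies $(\infty,y)\in K$. Therefore every
player ranks both entries of every pair of $K$ below $\infty$.

Let $M\subseteq T$ be a connected component of the digraph $K$ with $|M|\ge2$.
Suppose that $t\notin M$ lies between two elements of $M$ in the order of player
$i$. By connectivity, $x\prec_i t\prec_i y$ for some $(x,y)\in K$ with
$x,y\in M$. Then $(t,y)\in K$, so $t\in M$, a contradiction. Hence (ii) holds.
\end{proof}

Fix a compatible order $\le$, and compare labelings pointwise. Put
$B\dn=\{a\in A\mid a\le r\text{ for some }r\in B\}$. Call $D$ a \emph{lower set}
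if $\infty\in D=D\dn$. Call a labeling $f$ \emph{admissible} if $f(v)\le Ff(v)$
for all non-sinks $v$, and $f$ has no $D$-trap for any lower set $D$.

\begin{lemma}\label{l-safe}
Let $\infty\in B\subseteq A$, and let $D$ be a lower set.
\begin{itemize}
\item[(a)] If $b$ is $B$-safe for $i$ and $b'\le b$, then $b'$ is $B\dn$-safe for
$i$.
\item[(b)] If $f\le f'$ and $Z$ is $D$-enclosed for $f'$, then $Z$ is
$D$-enclosed for $f$.
\item[(c)] If $f$ is admissible and $Z$ is $D$-enclosed for $f$, then
$f(Z)\subseteq D$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r'\le r\in B$ we have $\max_i\{b',r'\}\le\max_i\{b,r\}\in B$. This gives
(a), and (b) follows from (a). For (c), let $Z'=\{v\in Z\mid f(v)\notin D\}$ and
$v\in Z'$. All successors of $v$ outside $Z'$ have $D$-safe labels. If $v$ had no
successor in $Z'$, then its successor in $Z$ would have a label in $D$. This
would give $Ff(v)\in D$, and hence $f(v)\in D$. So $Z'$ is $D$-enclosed, and it
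is empty because $f$ has no $D$-trap.
\end{proof}

The next lemma is the main step. To remove a trap, we relabel a suitable part of
it by solving an arena with fewer outcomes.

\begin{lemma}\label{l-raise}
Assume that every arena over a proper subset of $A$ containing $\infty$ has a
firm labeling. If $f$ is admissible but not firm, then there is an admissible
labeling $f'\ge f$ with $f'\ne f$.
\end{lemma}

\begin{proof}
Suppose first that $f(v)\ne Ff(v)$ for some $v$. Obtain $f'$ by raising the label
of $v$ to $Ff(v)$. Then $f'\le Ff\le Ff'$ on the non-sinks. Let $D$ be a lower
set, and let $Z$ be $D$-enclosed for $f'$. By Lemma~\ref{l-safe}, $Z$ is
$D$-enclosed for $f$ and $f(Z)\subseteq D$. If $v\in Z$, this implies
$Ff(v)\in D$. So $f'(Z)\subseteq D$, and $f'$ is admissible.

From now on $f$ is consistent and has a $B$-trap $X$. For $a\in A$ put
\[
U(a)=\{r\in B\mid a\le r\}.
\]
Note that $a\le b$ implies $U(b)\subseteq U(a)$. We also have, for every $i$,
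\begin{equation}\label{e-U}
s\preceq_i b\prec_i B\quad\Longrightarrow\quad U(s)\subseteq U(b),
\end{equation}
because $r\in U(s)$ gives $b=\max_i\{s,b\}\le\max_i\{r,b\}=r$.

By Lemma~\ref{l-safe}(a,c), the sets $U(f(v))$, $v\in X$, are nonempty. Let $C$
be an inclusion-minimal one among them, and let $Y=\{v\in X\mid U(f(v))=C\}$.
Thus
\begin{equation}\label{e-min}
w\in X\ \text{ and }\ U(f(w))\subseteq C\quad\Longrightarrow\quad w\in Y.
\end{equation}

\smallskip
\noindent\textbf{Claim 1.} \emph{Every $v\in Y$ has a successor in $Y$.}

Let $w$ be a successor with $f(w)=f(v)$. If $w\in X$, then $w\in Y$. Otherwise
$f(v)$ is $B$-safe and not in $B$, so $f(v)\prec_v B$. Take a successor $u\in X$
of $v$. Since $f(u)\preceq_v f(v)$, \eqref{e-U} and \eqref{e-min} give $u\in Y$.

\smallskip
Call a move $(v,w)$ \emph{idle} if $v\in Y$, $w\notin Y$, and $f(w)\notin C$.

\smallskip
\noindent\textbf{Claim 2.} \emph{If $(v,w)$ is idle, then $f(w)\prec_v C$.}

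Put $b=f(w)$, and suppose that $r\prec_v b$ for some $r\in C$. Since $f(v)\le r$
and $b\preceq_v f(v)$, we have
\[
f(v)=\max\nolimits_v\{f(v),b\}\le\max\nolimits_v\{r,b\}=b .
\]
Hence $U(b)\subseteq C$, and $w\notin X$ by \eqref{e-min}. So $b$ is $B$-safe,
and $r\prec_v b$ forces $b\in B$. But then $b\in U(b)\subseteq C$, a
contradiction.

\smallskip
Let $H$ be the arena whose non-sinks are the positions of $Y$, with all their
moves except the idle ones. The heads of these moves outside $Y$ become sinks and
keep their $f$-labels, which lie in $C$. So $H$ is an arena over
$C\cup\{\infty\}$. This is a subset of $B$, and $B\ne A$ because $B$ misses
$f(X)$. By assumption $H$ has a firm labeling $h$ with values in
$C\cup\{\infty\}$.

\smallskip
\noindent\textbf{Claim 3.} \emph{$h(Y)\subseteq C$.}

We may assume that $\infty\notin C$. Put $Z=\{v\in Y\mid h(v)=\infty\}$ and
\[
W=\Big\{b\in\bigcap_{r\in C}R(r)\ \Big|\ U(b)\not\subseteq C\Big\}.
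\]
Then $\infty\in W$, since $\infty\in U(\infty)\setminus C$. We show that $Z$ is
$W\dn$-enclosed for $f$. Every $v\in Z$ has a successor in $Z$, because $h$ is
consistent and no sink of $H$ has label $\infty$. Consider a move $(v,w)$ with
$v\in Z$ and $w\notin Z$, and put $b=f(w)$.

If the move is not idle, then $r=h(w)$ lies in $C$, and $b\le r$. Moreover
$r\prec_v h(v)=\infty$. By \eqref{e-nodrift}, $r\prec_v R(r)$, and so
$r\prec_v W$. Thus $r$ is $W$-safe, and $b$ is $W\dn$-safe by
Lemma~\ref{l-safe}(a).

If the move is idle, we show that $b$ itself is $W$-safe. Suppose that
$s\prec_v b$ for some $s\in W$; we need $b\in W$. By Claim~2 and \eqref{e-R},
$b\in R(r)$ for all $r\in C$. It remains to check that $U(b)\not\subseteq C$. If
$w\in X$, this follows from \eqref{e-min}. If $w\notin X$, then $b\in B$ or
$b\prec_v B$. In the first case $b\in U(b)\setminus C$. In the second case
$U(s)\subseteq U(b)$ by \eqref{e-U}, and $U(s)\not\subseteq C$.

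Lemma~\ref{l-safe}(c) now gives $f(Z)\subseteq W\dn$. However, $v\in Y$ and
$f(v)\le b$ imply $U(b)\subseteq C$, so $b\notin W$. Hence $Z=\emptyset$, which
proves Claim~3.

\smallskip
Let $f'=h$ on $Y$ and $f'=f$ elsewhere. For $v\in Y$ we have
$f'(v)\in C=U(f(v))$ and $f(v)\notin B$, so $f'(v)>f(v)$. By the three claims,
every $v\in Y$ prefers the new label of one of its successors in $Y$ to all its
idle moves. Therefore $f'=Ff'$ on $Y$. On the other non-sinks, $f'=f=Ff\le Ff'$.

Finally, suppose that $Z'$ is a $D$-trap for $f'$, where $D$ is a lower set. By
Lemma~\ref{l-safe}(b,c) we have $f(Z')\subseteq D$. So $f$ and $f'$ differ at
every position of $Z'$, that is, $Z'\subseteq Y$. Then $Z'$ is a $D$-trap for $h$
in $H$, contradicting the firmness of $h$. Hence $f'$ is admissible.
\end{proof}

\begin{proposition}\label{p-firm}
Every arena over $A$ has a firm labeling.
\end{proposition}

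\begin{proof}
We use induction on $|A|$. For $A=\{\infty\}$ the constant labeling is firm.
Otherwise we apply Lemma~\ref{l-order}.

\emph{Case (i).} Take a compatible order and outcomes $x<y$. Reversing the order
if necessary, we may assume that $y\ne\infty$. Replace every sink label $y$ by
$x$. The resulting arena is over $A\setminus\{y\}$, so it has a firm labeling
$f_0$. Restoring the sink labels gives a labeling $f\ge f_0$ of the original
arena. On the non-sinks $f=f_0=Ff_0\le Ff$. By Lemma~\ref{l-safe}(b), a $D$-trap
for $f$, with $D$ a lower set, would be a $D$-trap for $f_0$. So $f$ is
admissible. Repeated application of Lemma~\ref{l-raise} ends in a firm labeling.

\emph{Case (ii).} Choose $a\in M$, and let $\pi:A\to A$ send all of $M$ to $a$
and fix the other outcomes. Since $M$ is an interval in every order, $\pi$
commutes with every $\max_i$. Apply $\pi$ to the sink labels, and take a firm
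labeling $f_0$ of the resulting arena over $\pi(A)$. Let $N$ be the set of
non-sinks with $f_0$-label $a$. There is no directed cycle in $N$: as
$a\prec_i\infty$ for all $i$, such a cycle would be an $\{\infty\}$-trap.

Define $f$ by the original labels on the sinks, by $f_0$ on the non-sinks outside
$N$, and by backward induction, $f(v)=Ff(v)$, on $N$. Then $\pi\circ f=f_0$, and
$f$ is consistent. Suppose that $X$ is a $B$-trap for $f$. Then $X$ is
$\pi(B)$-enclosed for $f_0$. Lemma~\ref{l-safe}(c), applied with equality as the
compatible order, gives $f_0(X)\subseteq\pi(B)$. Together with
$f(X)\cap B=\emptyset$ this forces $X\subseteq N$. But every trap contains a
directed cycle. Hence $f$ is firm.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{t-main}:}
Clearly (a) implies (b). Lemmas \ref{l-rev} and \ref{l-drift} show that (b)
implies (c). Proposition~\ref{p-firm} and Lemma~\ref{l-firm} show that (c)
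implies (a). \qed

\medskip
Only the players who move on cycles matter. The next statement also covers the
\emph{multistage} DG games of \cite{Gur18}, where the plays that stay forever in
a strongly connected component $Q$ have their own outcome $\infty_Q$. In an
ordinary DG game we put $\infty_Q=\infty$.

\begin{corollary}\label{c-local}
Consider a DG game or a multistage DG game. For each strongly connected component
$Q$ containing a cycle, restrict the orders of the players who control positions
of $Q$ to the outcomes of the plays starting in $Q$. If none of these profiles
has a reversal or a drift, with $\infty_Q$ in the role of $\infty$, then the game
has a UNE.
\end{corollary}

\begin{proof}
Process the components in reverse topological order. At a position that lies on
no cycle, choose a best successor. For any other component $Q$, treat its
successors outside $Q$ as sinks labeled by their outcomes, and apply
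Proposition~\ref{p-firm} and Lemma~\ref{l-firm}. The resulting situation $\gs$
has a consistent outcome labeling. For every player $i$, each cycle of
$\gs_{-i}\cup E_i$ inside $Q$ has a label $\succeq_i\infty_Q$. The sufficiency
argument of Lemma~\ref{l-test} applies without change.
\end{proof}

Orders on $T$ are \emph{single-dipped} if $T$ can be placed on a line so that no
player prefers the middle one of three terminals to both others. They are
\emph{group-separable} if every $S\subseteq T$ with $|S|\ge2$ splits into two
nonempty parts such that each player ranks one of the parts entirely above the
other.

\begin{corollary}\label{c-domains}
Let $\infty$ be last in every order. Then all games with this profile have a UNE
if and only if $\Pi$ has no directed path from a pair of terminals $(x,y)$ to
$(y,x)$. This condition holds for single-dipped and for group-separable
preferences. For $|T|=3$ it holds exactly when the profile contains no Condorcet
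triple.
\end{corollary}

\begin{proof}
Such a profile has no drift, and no arc of $\Pi$ introduces $\infty$ into a pair.
So the first claim follows from Theorem~\ref{t-main}.

Let the preferences be single-dipped. If $x\prec_i t\prec_i y$, then $x$ and $t$
lie on the same side of $y$. So no arc changes which entry of a pair is on the
left.

Let the preferences be group-separable. A reversal yields a closed walk through
$(x,y)$ and $(y,x)$. Split the set $S$ of outcomes that occur on this walk. If
some pair of the walk lay within one part, then so would all subsequent pairs,
and hence all of $S$. So every pair meets both parts. Then the first entry never
changes its part, and $(x,y)$ cannot turn into $(y,x)$.

For $|T|=3$ the six pairs of terminals form a hexagon. Arcs join only neighbors,
and $(x,y)$ is opposite to $(y,x)$. So a reversal exists exactly when there are
three consecutive arcs in one direction. Up to renaming the terminals, they form
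the path \eqref{e-cond}, whose arcs require the three orders of a Condorcet
triple.
\end{proof}

\section{Complexity of uniform equilibria}\label{s5}

\begin{lemma}\label{l-alg}
If the fixed set $\cD$ has no reversal and no drift, then a UNE of a $\cD$-game
can be found in time $O(|E|^2)$.
\end{lemma}

\begin{proof}
We follow the proof of Proposition~\ref{p-firm} and show by induction on $p=|A|$
that it takes time at most $\gamma_p|E|^2$, for a constant $\gamma_p$. For each
of the constantly many sets $B$, the largest $B$-trap, if there is one, is found
in linear time. Start from the non-sinks with labels outside $B$, and repeatedly
delete positions that violate the definition. Thus one application of
Lemma~\ref{l-raise} takes linear time, apart from solving $H$.

Every label is raised at most $p-1$ times. So there are $O(|E|)$ applications,
and the arenas $H$ have at most $(p-1)|E|$ moves in total. Solving them takes
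time at most $(p-1)\gamma_{p-1}|E|^2$. There is one more recursive call, which
produces $f_0$. Case (ii) needs only this call and linear time. The lists in
Lemma~\ref{l-firm} are also built in linear time.
\end{proof}

\begin{lemma}\label{l-hard-rev}
If $\cD$ has a reversal, then deciding whether a $\cD$-game has a UNE is NP-hard.
\end{lemma}

\begin{proof}
We reduce from SAT, using the notation of Lemma~\ref{l-rev}. For each variable
take the ring of length $2m$ obtained by writing the sequence $(i_l,t_l)$ twice.
Its positions $u_m$ and $u_{2m}$ represent the two literals of the variable. For
each clause take a copy of the ring of Lemma~\ref{l-rev}, and add moves from its
position $u_m$ to the literals of the clause.

Consider a UNE. As in Lemma~\ref{l-rev}, each variable ring uses an exit, so one
of its two literals has label $x$ and the other has label $y$. Call a literal
true if its label is $x$. If all literals of a clause have label $y$, then the
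added moves only duplicate the exit $t_m=y$, and the proof of Lemma~\ref{l-rev}
gives a contradiction. So the formula is satisfied.

Conversely, take a satisfying assignment. Label each variable ring by
$x_1,\dots,x_m,y_1,\dots,y_m$ or by $y_1,\dots,y_m,x_1,\dots,x_m$, so that its
true literal gets $x$. Label each clause ring by $x_1,\dots,x_{m-1},x$, and each
dead end by $\infty$. This labeling is consistent, since $x\succ_i y$. Each ring
carries both $x$ and $y$, so the only cycles with a constant label are the loops
at the dead ends. Hence any situation that preserves the labels has them as its
outcomes, and it is a UNE by Lemma~\ref{l-test}.
\end{proof}

\begin{lemma}\label{l-hard-drift}
If $\cD$ has a drift, then deciding whether a $\cD$-game has a UNE is NP-hard.
\end{lemma}

\begin{proof}
We reduce from monotone SAT, in which each clause has only positive or only
negative literals; this problem is NP-complete \cite{GJ79}. We use the notation
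of Lemma~\ref{l-drift} and a new player $i'$ with the same order as $i$.

Each variable gets two positions $q$ and $q'$, controlled by $i$ and $i'$. Each
of them has a move to the other and an exit to $c$. In every situation the label
of $q$ is $c$ or $\infty$, which we read as true or false, respectively. Each
clause gets a copy of the ring of Lemma~\ref{l-drift}. For a negative clause,
replace the exit of $u_0$ by moves to the positions $q$ of its variables. For a
positive clause, add moves from $u_1$ to the positions $q$ of its variables.

Consider a UNE. If all variables of a negative clause are true, then the new
moves act as the exit $c$. If all variables of a positive clause are false, then
the new moves are not used, because $\infty\prec_{j_1}b_1$. In both cases the
proof of Lemma~\ref{l-drift} gives a contradiction. So the formula is satisfied.

Conversely, given a satisfying assignment, define $\gs$ as follows.
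\begin{itemize}
\item Both positions of a true variable exit, so no single player can close their
cycle. Neither position of a false variable exits, so their cycle has label
$\infty$.
\item In a negative clause, $u_0$ moves to a false variable and $u_1,\dots,u_k$
exit. The labels $\infty,b_1,\dots,b_k$ of the ring are not all equal.
\item In a positive clause, $u_1$ moves to a true variable, $u_0$ exits, and the
other positions follow the ring. All labels of the ring equal $c$. Only player
$j_1$ could close this cycle, and $c\succ_{j_1}\infty$.
\end{itemize}
The labeling is consistent in all three cases, and the game has no other cycles.
By Lemma~\ref{l-test}, $\gs$ is a UNE.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{t-dich}:}
The conditions of Lemma~\ref{l-test} can be checked in polynomial time, so the
problem is in NP. The theorem now follows from Lemmas \ref{l-alg},
\ref{l-hard-rev}, and \ref{l-hard-drift}. \qed

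\section{Discussions}\label{s6}

By Corollary~\ref{c-local}, every game that has no NE from some starting position
contains a reversal or a drift among the players of a single strongly connected
component. For a fixed starting position, the presence of an obstruction does not
always lead to a NE-free game. Two-person profiles and terminal profiles with
three terminals always give a NE \cite{BG03,BGM25}, although they may contain
obstructions. We do not decide here the conjecture of \cite{BG03,BGM25} that
every terminal game has a NE. It would be interesting to know whether the
profiles that guarantee a NE from a fixed starting position can be recognized
algorithmically.

\smallskip
As in \cite{BGM25}, we assumed strict preferences. With ties, a UNE exists
whenever the ties can be broken so that no reversal and no drift appears. We do
not know a necessary and sufficient condition in this case.

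\smallskip
The constant in Lemma~\ref{l-alg} grows at least exponentially with $|A|$. Can a
UNE be found in polynomial time when a profile satisfying condition (c) is part
of the input?

\end{document}
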